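\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\whp}{{\bf whp}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}
\title{Coloring graphs from random lists\\ with an optimal number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.}
Let $G$ be an $n$-vertex graph of maximum degree at most $\Delta$, whose
vertices receive independent uniformly random lists of $k$ colors out of
$\sigma$. Casselgren conjectured that for fixed $k$ there is, with probability
tending to $1$, a proper coloring from these lists if
$\sigma=\omega(n^{1/k^2}\Delta^{1/k})$ and $\sigma=\omega(\Delta)$. Hefetz and
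Krivelevich proved this, with the second condition relaxed to
$\sigma\ge 3k^2\Delta$. We find the optimal constant: for every fixed $k\geq2$
the second condition can be replaced by $\sigma\ge(1+\epsilon)\Delta/c_k^*$,
where $c_k^*$ is the load threshold for cuckoo hashing with $k$ choices. For
$k=3$ this lowers $27\Delta$ to $1.09\Delta$. When $k\to\infty$ and
$k=o(\sqrt{\log n})$, we show that
$(1+\epsilon)\max\{\Delta,\frac ke n^{1/k^2}\Delta^{1/k}\}$ colors suffice.
Disjoint unions of cliques show that all these bounds are best possible.

\section{Introduction}

A \emph{list assignment} $L$ for a graph $G$ specifies a set $L(v)$ of colors
for every vertex $v$. An \emph{$L$-coloring} is a proper coloring in which
every vertex $v$ gets a color from $L(v)$, and $G$ is \emph{$L$-colorable} if
it has one. These notions go back to Vizing \cite{Vizing} and to Erd\H os,
Rubin and Taylor \cite{ERT}.

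Let $\CC=\{1,\dots,\sigma\}$. In a \emph{random $(k,\CC)$-list assignment} the
lists are independent uniformly random $k$-subsets of $\CC$. Krivelevich and
Nachmias \cite{KN1,KN2} were the first to ask how many colors make $G$
colorable from such lists with high probability.\footnote{That is, with
probability tending to $1$ as $n\to\infty$; we write \whp. Logarithms are
natural unless a base is shown.} Throughout the paper $G=G(n)$ has $n$ vertices
and maximum degree at most $\Delta=\Delta(n)\ge1$, and $L$ is a random
$(k,\CC)$-list assignment for $G$.

Casselgren settled the case of bounded $\Delta$ in \cite{C1,C2}. In \cite{C3}
he conjectured that for fixed $k\ge2$ the conditions
$\sigma=\omega(n^{1/k^2}\Delta^{1/k})$ and $\sigma=\omega(\Delta)$ are always
sufficient. He verified this for $k=2$, and for graphs of small degree:

\begin{theorem}\label{th:C}
\cite{C3} If $k$ is fixed, $\sigma=\omega(n^{1/k^2}\Delta^{1/k})$ and
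$\Delta=O\big(n^{\frac{k-1}{k(k^3+2k^2-k+1)}}\big)$, then \whp\ $G$ is
$L$-colorable.
\end{theorem}

Hefetz and Krivelevich proved the conjecture in the following stronger form,
which to our knowledge is the best previous result.

\begin{theorem}\label{th:HK}
\cite{HK} If $k\ge3$ is fixed, $\sigma=\omega(n^{1/k^2}\Delta^{1/k})$ and
$\sigma\ge3k^2\Delta$, then \whp\ $G$ is $L$-colorable.
\end{theorem}

They remark that the constant $3k^2$ comes from their method and might not be
optimal. A lower bound on the right constant is given by complete graphs, for
which an $L$-coloring is a system of distinct representatives (SDR) of the
lists. Put
\begin{equation}\label{eq:ck}
c_k^*=\inf_{0<p<1}\frac{p+(1-p)\log(1-p)}{p^k}.
\end{equation}
Then $c_2^*=1/2$, $c_3^*\approx0.918$, $c_4^*\approx0.977$, and $c_k^*$
increases to $1$. For $k\ge 3$, substituting $p=1-e^{-x}$ and differentiating
gives the more familiar formula $c_k^*=x/(k(1-e^{-x})^{k-1})$, where $x>0$
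solves $k=x(e^x-1)/(e^x-1-x)$. The next theorem is the threshold theorem for
cuckoo hashing. For $k=2$ it follows from the phase transition of the random
graph; see \cite{C1,FP}.

\begin{theorem}\label{th:cuckoo}
\cite{DGMMPR,FP,FM} Fix $k\ge2$ and $c>0$. As $\sigma\to\infty$, the
probability that $\lfloor c\sigma\rfloor$ independent uniformly random
$k$-subsets of $\CC$ have an SDR tends to $1$ if $c<c_k^*$, and to $0$ if
$c>c_k^*$.
\end{theorem}

Our main result is that the constant for complete graphs works for all graphs.

\begin{theorem}\label{th:main}
Let $k\ge2$ and $\epsilon>0$ be fixed. If
$$\sigma=\omega\big(n^{1/k^2}\Delta^{1/k}\big)\qquad\text{and}\qquad
\sigma\ge(1+\epsilon)\Delta/c_k^*,$$
then \whp\ $G$ is $L$-colorable.
\end{theorem}

For $k=3,4,5$ the constants $27$, $48$, $75$ of Theorem \ref{th:HK} thus become
$1.090$, $1.024$, $1.008$. For growing lists we determine the leading constant
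in both conditions.

\begin{theorem}\label{th:growing}
Let $\epsilon>0$ be fixed, $k\to\infty$ and $k=o(\sqrt{\log n})$. If
$$\sigma\ge(1+\epsilon)\max\Big\{\Delta,\ \frac ke\,n^{1/k^2}\Delta^{1/k}\Big\},$$
then \whp\ $G$ is $L$-colorable.
\end{theorem}

In \cite{C3} the bound $\sigma\geq(1+\epsilon)k\,n^{1/k^2}\Delta^{1/k}$ was
obtained for $k=O(\log^{1/4}n)$ and $\Delta=O(n^{1/(3k^3)})$. Both of our
theorems are best possible whenever $k\le\Delta<n$; see
Proposition~\ref{prop:sharp}.

The problem is also studied under the name of palette sparsification. Assadi,
Chen and Khanna \cite{ACK} showed that for $\sigma=\Delta+1$ lists of size
$O(\log n)$ suffice, and Kahn and Kenney \cite{KK} reduced this to
$(1+o(1))\log n$. For $\sigma\ge(1+\epsilon)\Delta$, Alon and Assadi \cite{AA}
showed that size $O_\epsilon(\sqrt{\log n})$ suffices. Our theorems give the
dependence on $\Delta$ in the latter result.

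\begin{corollary}\label{cor:palette}
Fix $\epsilon,\gamma\in(0,1)$ and let $\sigma=\lceil(1+\epsilon)\Delta\rceil$.
\begin{itemize}
\item[(i)] If $\Delta\ge n^\gamma$, then \whp\ $G$ is $L$-colorable for every
fixed $k$ with $(1+\epsilon)c_k^*>1$ and $k(k-1)>1/\gamma$.
\item[(ii)] Let $\Delta=n^{o(1)}$, $\Delta=\omega(\sqrt{\log n})$ and
$k_0=\sqrt{\log n/\log(\Delta/\sqrt{\log n})}$. If $k\ge(1+\gamma)k_0$, then
\whp\ $G$ is $L$-colorable. If $k\le(1-\gamma)k_0$, then some choice of $G$ is
\whp\ not $L$-colorable.
\end{itemize}
\end{corollary}

The proof of Theorem \ref{th:HK} relies on the graph of edges whose ends have
intersecting lists having only small components. In our range this graph may
have a giant component, and matching theory does not apply since $G$ is
arbitrary. Instead we let the vertices bid for their colors, with randomly
perturbed preferences. The price of a color at $v$ is the highest bid that a
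neighbor of $v$ makes for it, and if all prices fall, then there is a coloring.
The law of a price is bounded by a recursion in which $G$ enters only through
$\Delta$. This recursion is the one that describes peeling in spatially coupled
hypergraphs, which Walzer \cite{Walzer} showed to succeed up to the density
$c_k^*$. In our setting the lists are not spatially coupled, and the role of
the spatial coordinate is played by the price.

In Section 2 we prove Theorem \ref{th:main} for $k\ge3$, find the probability
of colorability when $\sigma$ has order $n^{1/k^2}\Delta^{1/k}$, and give the
example showing sharpness. Section 3 treats $k=2$. Section 4 contains the proofs
of Theorem \ref{th:growing} and Corollary \ref{cor:palette}.

\section{Proof of Theorem \ref{th:main}}

A graph is \emph{$L$-critical} if it is not $L$-colorable but all its proper
induced subgraphs are. Such a graph is connected, and every color in the list of
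one of its vertices also lies in the list of a neighbor. For a vertex set $S$ we
write $L(S)=\bigcup_{v\in S}L(v)$. We shall often use the standard fact that $G$
contains at most $n(e\Delta)^{s-1}$ trees with $s$ vertices \cite{BFM}. We
always assume that $n$ is large.

Most of this section is spent on the following proposition. It allows $k$ to
grow, which will be needed in Section 4.

\begin{proposition}\label{prop:reduce}
Fix an integer $\ell\ge3$ and $0<\alpha<c_\ell^*$. Suppose that
\begin{equation}\label{eq:range}
\ell\le k\le\log n,\qquad \Delta\le\alpha\sigma,\qquad
\sigma\ge\exp\big((\log\log n)^3\big).
\end{equation}
Then \whp\ either $G$ is $L$-colorable, or $G$ has an induced $L$-critical
subgraph with fewer than $2\log n$ vertices.
\end{proposition}

We begin with a deterministic criterion. Let $H$ be a graph with lists $M(v)$ of
size at least $2$. A \emph{pair} is a couple $(v,c)$ with $c\in M(v)$, and we
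suppose that every pair has a \emph{weight} $w(v,c)\in\{1,\dots,W\}$. For a
function $\pi$ from the pairs to $\mathbb R\cup\{-\infty\}$ define
\begin{equation}\label{eq:T}
(T\pi)(v,c)=\max_{u\in N_H(v):\ c\in M(u)}
\Big(w(u,c)+\min_{a\in M(u)\setminus\{c\}}\big(\pi(u,a)-w(u,a)\big)\Big),
\end{equation}
where $\max\emptyset=-\infty$. The \emph{prices} of $(H,M)$ are $\pi_0=0$ and
$\pi_{t+1}=T\pi_t$. Directly from \eqref{eq:T},
\begin{equation}\label{eq:descend}
\begin{gathered}
\text{if $\pi_{t+1}(v,c)\ge x$, then some $u\in N_H(v)$ with $c\in M(u)$}\\
\text{satisfies $\pi_t(u,a)\ge x-W$ for all $a\in M(u)\setminus\{c\}$.}
\end{gathered}
\end{equation}
The rule \eqref{eq:T} is modeled on the auction and max-product algorithms for
matchings \cite{Ber,BSS}. The function $z$ in the next proof is a standard
device of nonlinear Perron--Frobenius theory, see \cite{GG}.

\begin{lemma}\label{lem:price}
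If $H$ is not $M$-colorable, then for every $r\ge1$ there is a pair $(v,c)$ with
$\pi_r(v,c)\ge0$.
\end{lemma}

\begin{proof}
Deleting vertices cannot raise a price, so we may assume that $H$ is
$M$-critical. Then no maximum in \eqref{eq:T} is empty, and all prices are
integers. Suppose that $\pi_r\le-1$ everywhere, and let
$z=\min_{0\le t<r}(\pi_t+t/r)$. The map $T$ is monotone and commutes with adding
a constant. Hence
$$Tz+\frac1r\le\min_{1\le t\le r}\Big(\pi_t+\frac tr\Big)\le z,$$
where the last step uses $\pi_r+1\le\pi_0$. Give each vertex $v$ a color
$c\in M(v)$ minimizing $z(v,c)-w(v,c)$. If two neighbors $u,v$ both get $c$, then
$$z(v,c)>(Tz)(v,c)\ge w(u,c)+\min_{a\ne c}\big(z(u,a)-w(u,a)\big)\ge z(u,c),$$
and by symmetry $z(u,c)>z(v,c)$. This is impossible, so we have found an
$M$-coloring of $H$, a contradiction.
\end{proof}

Next we study prices on a random tree. Fix $\beta$ with $\alpha<\beta<c_\ell^*$.
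Starting from a root pair, let every pair have a Poisson number of child
vertices, with mean $\ell\beta$. Each child vertex has the color of its parent
pair and $\ell-1$ further colors, which form new pairs. All weights are
independent and uniform on $\{1,\dots,W\}$. Apply \eqref{eq:T} with the maximum
taken over the children, and for $x\in\mathbb Z$ let $q_t(x)$ be the probability
that the price $\pi_t$ of the root is at least $x$. Then $q_0$ is the indicator
function of $\{x\le0\}$, and $q_{t+1}=Fq_t$, where
$$(Fq)(x)=1-\exp\Big(-\frac1W\sum_{i=1}^Wg\big(\bar q(x-i)\big)\Big),\qquad
\bar q(x)=\frac1W\sum_{i=1}^Wq(x+i),\qquad g(y)=\ell\beta y^{\ell-1}.$$
The following lemma is an instance of threshold saturation. Its proof adapts the
potential function method of Kudekar, Richardson and Urbanke \cite{KRU} and
Yedla, Jian, Nguyen and Pfister \cite{YJNP}.

\begin{lemma}\label{lem:wave}
There are a constant $W$ and an integer $R$ with $3\le R=O(\log\log n)$ such
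that $q_t(-2W)\le n^{-2}$ for $t\in\{R,R+1\}$.
\end{lemma}

\begin{proof}
The map $F$ acts on functions $\mathbb Z\to[0,1]$. It is monotone, commutes with
translations, and takes nonincreasing functions to nonincreasing functions.
Since $\ell\ge3$ and $\beta<1$,
\begin{equation}\label{eq:square}
\text{if $q\le y$ on $[x-W,\infty)$, then $(Fq)(x)\le\ell y^2$.}
\end{equation}
Choose $0<\delta\le1/(4\ell)$ and $W$ such that
$\delta^2+\ell/W<(c_\ell^*-\beta)\ell^{-\ell}$. Let $Q(x)=1$ for $x\le0$ and
$Q(x)=\delta$ for $x>0$. Define $Q_0=Q$ and
$$Q_{t+1}(x)=\begin{cases}\max\{\delta,(FQ_t)(x)\},&x\le0,\\
\delta,&x>0.\end{cases}$$
Then $Q_t(x)$ is nonincreasing in both $t$ and $x$. The limit $f=\lim_tQ_t$ is
nonincreasing, at least $\delta$, and satisfies $f(x)=(Ff)(x)$ whenever
$f(x)>\delta$.

We first show that $f\equiv\delta$. Suppose that
$p=\lim_{x\to-\infty}f(x)>\delta$. Then $p=1-e^{-g(p)}\le\ell p^2$, so
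$1/\ell\le p<1$. Write $\lambda(y)=-\log(1-y)$. If $f(x)>f(x+1)$, then
$f(x)>\delta$ and so $\lambda(f(x))=\frac1W\sum_ig(\bar f(x-i))$. As $\lambda$
is increasing, we obtain
\begin{align*}
\int_\delta^p\lambda(y)\,dy
&\le\sum_{x\in\mathbb Z}\lambda(f(x))\big(f(x)-f(x+1)\big)\\
&=\sum_{x\in\mathbb Z}g(\bar f(x))\big(\bar f(x)-\bar f(x+1)\big)
\le\int_\delta^pg(y)\,dy+\frac\ell W.
\end{align*}
The equality is an interchange of sums. The last inequality holds because
$\bar f$ decreases from $p$ to $\delta$ in steps of at most $1/W$, and $g$ is
increasing with $g(1)\le\ell$. By \eqref{eq:ck} we have
$\int_0^p\lambda=p+(1-p)\log(1-p)\ge c_\ell^*p^\ell$. Also
$\int_0^\delta\lambda\le\delta^2$ and $\int_\delta^pg\le\beta p^\ell$. Therefore
$(c_\ell^*-\beta)p^\ell\le\delta^2+\ell/W$, contrary to the choice of $\delta$
and $W$. Thus $f\equiv\delta$. Since $\ell(2\delta)^2\le\delta$, it follows from
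\eqref{eq:square} that for each $x$ we have $Q_t(x)=\delta$ for all large $t$.

Take $t_0$ with $Q_{t_0}(-W)=\delta$. By \eqref{eq:square},
$(FQ_t)(x+W)\le Q_{t+1}(x)$ for all $t$ and $x$, and $FQ_t\le Q_{t+1}$ for
$t\ge t_0$. Consequently $(F^tQ)(x+t_0W)\le Q_t(x)$ for all $t\ge t_0$. Take
$\tau\ge t_0$ with $Q_\tau(-t_0W)=\delta$. Then $F^\tau Q\le\delta$ on
$[0,\infty)$, that is, $(F^\tau Q)(x)\le Q(x+1)$ for all $x$.

Since $q_0\le Q$, iteration gives $q_{j\tau}(x)\le\delta$ for $x>-j$. Applying
\eqref{eq:square} another $d$ times, we get
$$q_{j\tau+d}(x)\le(\ell\delta)^{2^d}\le4^{-2^d}\qquad\text{for }x>-j+dW.$$
The lemma follows with $D=\lceil\log_2(2\log n)\rceil$, $j=(D+3)W+1$ and
$R=j\tau+D$.
\end{proof}

We return to $G$. Fix $W$ and $R$ as in Lemma \ref{lem:wave}, and put $b=10R$.
Independently for all $v$, choose a uniformly random $\ell$-subset $L_0(v)$ of
$L(v)$, and choose independent uniform weights $w(v,c)\in\{1,\dots,W\}$. From now
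on $\pi_t$ denotes the prices of $(G,L_0)$.

An \emph{alternating walk} of length $j\ge0$ from the pair $(v,c)$ is a sequence
$v_0c_1v_1\dots c_jv_j$ in which $v_0=v$, $c_1=c$, $v_{i-1}v_i\in E(G)$,
$c_i\in L_0(v_{i-1})\cap L_0(v_i)$ and $c_{i+1}\ne c_i$. The pair is
\emph{$t$-simple} if distinct alternating walks from it of length at most $t$
end at distinct vertices. As in \cite{HK}, let $\Gamma$ be the spanning subgraph
of $G$ formed by the edges $uv$ with $L(u)\cap L(v)\ne\emptyset$. A nonempty
vertex set $S$ is \emph{linked} if $\Gamma[S]$ is connected. It is \emph{dense}
if it is linked and
$$\xi(S):=(k-1)|S|-|L(S)|\ge|S|/b.$$

\begin{lemma}\label{lem:typical}
Under \eqref{eq:range}, the following hold \whp:
\begin{itemize}
\item[(i)] $\Gamma$ has maximum degree at most $\log^3n$;
\item[(ii)] no dense set $S$ satisfies $2\log n\le|S|\le\log^5n$;
\item[(iii)] for $t\in\{R,R+1\}$, every $t$-simple pair $(v,c)$ has
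$\pi_t(v,c)<-2W$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The degree of a vertex in $\Gamma$ is binomial with mean at most
$\Delta k^2/\sigma\le\log^2n$. It exceeds $\log^3n$ with probability at most
$(e/\log n)^{\log^3n}=o(1/n)$.

(ii) Fix a rooted tree in $G$ with vertex set $S$, where $|S|=s\le\log^5n$, and
reveal its lists, parents before children. For each vertex other than the root,
specify one of the $k$ colors of its parent and require it to be in the list;
this has probability $k/\sigma$. Reveal the other colors one at a time, and call
such a color a \emph{repeat} if it has been seen before. Each is a repeat with
conditional probability at most $ks/(\sigma-k)$, and the number of repeats is
$\xi(S)+1$. So the expected number of dense sets of size $s$ is at most
$$n(e\Delta)^{s-1}\Big(\frac{k^2}\sigma\Big)^{s-1}
\Big(\frac{k^2s^2}{\sigma-k}\Big)^{\lceil s/b\rceil}
\le n\big(ek^2\sigma^{-1/(2b)}\big)^s\le ne^{-s},$$
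by \eqref{eq:range} and $b=O(\log\log n)$. Now sum over $s\ge2\log n$.

(iii) Fix $v$ and $t$, reveal $L_0(v)$, and fix $c\in L_0(v)$. We explore
breadth-first from $(v,c)$, which has depth $0$; at the start only $v$ is
discovered. To process a pair $(u,a)$ of depth less than $t$, ask for each
undiscovered neighbor $y$ of $u$ whether $a\in L_0(y)$. If so, $y$ is discovered
as a child of $(u,a)$, its list $L_0(y)$ is revealed, and its other $\ell-1$
pairs are placed at the next depth. Stop if $\lfloor\sqrt\sigma\rfloor$ pairs
have been processed.

All that is known about an undiscovered vertex is that its list avoids at most
$\sqrt\sigma$ given colors. Thus every answer is positive with conditional
probability at most $\theta=\ell/(\sigma-\sqrt\sigma)$. The number of children
of a pair is therefore dominated by a Poisson variable with mean
$-\Delta\log(1-\theta)\le\ell\beta$. Hence the explored tree, with its weights,
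can be coupled to be a subtree of the random tree of Lemma \ref{lem:wave}. The
price of the root after $t$ rounds on the explored tree is then at least $-2W$
with probability at most $n^{-2}$.

If (i) holds, then at most $\ell(\log n)^{3(t+1)}=o(\sqrt\sigma)$ pairs are met,
so the exploration is not stopped early. If moreover $(v,c)$ is $t$-simple, then
the exploration finds all alternating walks from $(v,c)$ of length at most $t$,
and the price on the explored tree equals $\pi_t(v,c)$. A union bound over the
$2\ell n$ choices of $(v,c,t)$ completes the proof.
\end{proof}

It remains to deal with the pairs that are not simple. We do so by coloring the
dense parts of $G$ first.

\begin{proof}[Proof of Proposition \ref{prop:reduce}]
Assume that (i)--(iii) of Lemma \ref{lem:typical} hold, and that $G$ has no
induced $L$-critical subgraph with fewer than $2\log n$ vertices. Let $K$ be a
maximal vertex set, possibly empty, such that every component of $\Gamma[K]$ is
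dense and has fewer than $2\log n$ vertices. Each component is $L$-colorable,
and hence so is $G[K]$. Let $H=G-K$. A color $c\in L(v)$ is \emph{lost} at
$v\in V(H)$ if it lies in $L(u)$ for some neighbor $u\in K$ of $v$. Let $M(v)$
consist of the colors of $L_0(v)$ that are not lost at $v$. It suffices to show
that $H$ is $M$-colorable.

For a linked set $A\subseteq V(H)$, let $B(A)$ be the connected graph with node
set $A\cup L(A)$ in which each $v\in A$ is joined to the colors of $L(v)$, and
one loop is attached to each color that is lost at some vertex of $A$.

\begin{claim}\label{cl:one}
If $|A|\le b$, then $B(A)$ has at most one cycle, loops included.
\end{claim}

Let $K_A$ be the union of the components of $\Gamma[K]$ that have a
$\Gamma$-neighbor in $A$. The set $A\cup K_A$ is linked, and by (i) it has at
most $\log^5n$ vertices. Since the components are dense, $\xi(K_A)\ge|K_A|/b$.
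If $|L(A)\setminus L(K_A)|\le(k-1)|A|-1$, then
$$\xi(A\cup K_A)\ge\xi(K_A)+1\ge|A\cup K_A|/b.$$
By (ii), $A\cup K_A$ would then have fewer than $2\log n$ vertices, and
$K\cup A$ would contradict the maximality of $K$. So
$|L(A)\setminus L(K_A)|\ge(k-1)|A|$. Every color with a loop lies in $L(K_A)$,
and therefore $B(A)$ has at least as many nodes as edges. This proves the claim.

\medskip
Taking $A=\{v\}$ shows that at most one color is lost at $v$, so
$|M(v)|\ge\ell-1\ge2$. Let $\pi'_t$ denote the prices of $(H,M)$.

A step $(x,y)$ along an edge of $B(A)$ is \emph{dead} if $xy$ is a bridge and the
component of $B(A)-xy$ containing $y$ is a tree (without loops). Otherwise it is
\emph{live}. A live step stays live when $A$ is enlarged. A non-backtracking
walk whose first step is dead is a path into this tree, and all its steps are
dead. If $B(A)$ has at most one cycle, then at most two live steps leave any
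node, since a live step must run along the cycle or towards it.

\begin{claim}\label{cl:live}
Let $u\in V(H)$ and $a\in L_0(u)$. Suppose that $a$ is lost at $u$, or that
$\pi'_t(u,a)\ge-2W$ for some $t\in\{R,R+1\}$. Then $(u,a)$ is live in $B(A)$ for
some linked set $A\subseteq V(H)$ with $u\in A$ and $|A|\le2R+3$.
\end{claim}

If $a$ is lost at $u$, take $A=\{u\}$. Assume that it is not. Note that
alternating walks within $A$ are non-backtracking walks in $B(A)$.

Suppose first that some alternating walk from $(u,a)$ of length between $1$ and
$t$ ends in $K$ or at a vertex that has lost a color, and take a shortest one.
It does not end in $K$, for then its last color would be lost at the preceding
vertex. So its vertex set $A$ lies in $H$, and its last vertex is adjacent in
$B(A)$ to a color with a loop. Hence $(u,a)$ is live.

If there is no such walk, then $\pi_t(u,a)=\pi'_t(u,a)\ge-2W$, so by (iii) the
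pair $(u,a)$ is not $t$-simple. Two distinct alternating walks from it of length
at most $t$ thus end at the same vertex. Both lie in $H$, and we let $A$ be the
set of their vertices. If $(u,a)$ were dead, they would be distinct paths in a
tree with the same ends. This proves the claim.

\medskip
Suppose now that $H$ is not $M$-colorable. By Lemma \ref{lem:price}, some pair
has $\pi'_{R+2}(v,c)\ge0$. By \eqref{eq:descend} there is a vertex $u$ such that
$\pi'_{R+1}(u,a)\ge-W$ for all $a\in M(u)\setminus\{c\}$. Fix such a color $a$,
and a color $a'\in L_0(u)\setminus\{a,c\}$. By \eqref{eq:descend} again, $u$ has
a neighbor $u'$ in $H$ with $a\in M(u')$ and $\pi'_R(u',d)\ge-2W$ for all
$d\in M(u')\setminus\{a\}$. Fix distinct $d_1,d_2\in L_0(u')\setminus\{a\}$.

Claim \ref{cl:live} applies to each of $(u,a')$, $(u',d_1)$ and $(u',d_2)$. The
union $A$ of the three resulting sets is linked and has at most $6R+9\le b$
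vertices. The walk $u'\,a\,u\,a'$ in $B(A)$ is non-backtracking and its last step
is live, so $(u',a)$ is live as well. Thus three live steps leave $u'$, which
contradicts Claim \ref{cl:one}.
\end{proof}

Small critical subgraphs are excluded by a first moment calculation. It follows
the one in \cite{HK}, with estimates that are uniform in $k$.

\begin{lemma}\label{lem:small}
Assume \eqref{eq:range}. For $k+1\le s\le2\log n$, the expected number of
induced $L$-critical subgraphs of $G$ with $s$ vertices is at most
$$2n(2e\Delta)^k\binom\sigma k^{-k}(s-k)\big(2e\sigma^{-1/3}\big)^{s-k-1}.$$
There are none with fewer than $k+1$ vertices.
\end{lemma}

\begin{proof}
Let $G[S]$ be $L$-critical, $|S|=s$. Its lists have no SDR, so by Hall's theorem
there is $X\subseteq S$ with $|X|=j+1$ and $|L(X)|\le j$, where $j\ge k$. Given
$s$ and $j$, there are at most $2n(2e\Delta)^{s-1}$ choices for $S$ and $X$. The
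probability that $|L(X)|\le j$ is at most
$$P_j=\binom\sigma j\bigg(\binom jk\Big/\binom\sigma k\bigg)^{j+1}.$$
Here $P_k=\binom\sigma k^{-k}$, and for $k\leq j\le2\log n$,
$$\frac{P_{j+1}}{P_j}\le\sigma\Big(\frac{j+1}\sigma\Big)^k
\Big(1+\frac k{j+1-k}\Big)^{j+1}
\le\sigma\Big(\frac{e(k+1)(j+1)}\sigma\Big)^k\le\sigma^{-4/3}.$$
Let $i=s-j-1$. After the lists of $X$, reveal the $ki$ colors at $S\setminus X$
one at a time. Every color of $L(S)$ lies in at least two lists, so at least half
of these $ki$ colors have been seen before. This has conditional probability at
most $2^{ki}(ks/(\sigma-k))^{ki/2}\le\sigma^{-4i/3}$. Each of the $s-k$ values of
$j$ therefore contributes at most
$2n(2e\Delta)^{s-1}P_k\,\sigma^{-4(s-k-1)/3}$. Since $\Delta\le\sigma$, the
lemma follows.
\end{proof}

Combining Proposition \ref{prop:reduce} and Lemma \ref{lem:small}, we see that
under \eqref{eq:range}
\begin{equation}\label{eq:fail}
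\PP[G\text{ is not $L$-colorable}]\le4n(2e\Delta)^k\binom\sigma k^{-k}+o(1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main} for $k\ge3$]
Since $\sigma\ge n^{1/k^2}$, condition \eqref{eq:range} holds with $\ell=k$ and
$\alpha=c_k^*/(1+\epsilon)$. The right-hand side of \eqref{eq:fail} is
$O(n\Delta^k/\sigma^{k^2})+o(1)=o(1)$.
\end{proof}

The same proof describes what happens at the threshold.

\begin{proposition}
Fix $k\ge3$ and $\epsilon>0$, and let $N$ be the number of $(k+1)$-cliques of
$G$. If $\sigma=\Omega(n^{1/k^2}\Delta^{1/k})$ and
$\sigma\ge(1+\epsilon)\Delta/c_k^*$, then
$$\PP[G\text{ is $L$-colorable}]=\exp\Big(-N\binom\sigma k^{-k}\Big)+o(1).$$
\end{proposition}

\begin{proof}
The terms with $s\ge k+2$ in Lemma \ref{lem:small} now sum to
$O(\sigma^{-1/3})$. An $L$-critical graph on $k+1$ vertices is a clique with
identical lists. So \whp\ $G$ is $L$-colorable if and only if it has no such
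clique. The expected number of these cliques is $\mu=N\binom\sigma k^{-k}=O(1)$,
and the event for one clique is independent of the events for all cliques
disjoint from it. By the Chen--Stein bound \cite[Theorem 1]{AGG}, the
probability that none occurs differs from $e^{-\mu}$ by at most $b_1+b_2$. Here
$b_1$ is the sum of the products of the two probabilities over ordered pairs of
intersecting cliques, and $b_2$ is the sum of the joint probabilities over such
pairs of distinct cliques. We have $b_1=O(\Delta^k/\sigma^{k^2})=o(1)$ and
$b_2=O(\sum_{i=1}^k(\Delta/\sigma^k)^i)=o(1)$.
\end{proof}

We end the section by showing that our bounds cannot be improved. The example
is the one used in \cite{C3}.

\begin{proposition}\label{prop:sharp}
Fix $0<\epsilon<1$, let $2\le k\le\Delta<n$, and let $G$ consist of
$\lfloor n/(\Delta+1)\rfloor$ disjoint copies of $K_{\Delta+1}$ together with
isolated vertices. Then \whp\ $G$ is not $L$-colorable in each of the following
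cases:
\begin{itemize}
\item[(i)] $k$ is fixed, and $\sigma=o(n^{1/k^2}\Delta^{1/k})$ or
$\sigma\le(1-\epsilon)\Delta/c_k^*$;
\item[(ii)] $k\to\infty$ and
$\sigma\le(1-\epsilon)\max\{\Delta,\frac ken^{1/k^2}\Delta^{1/k}\}$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $\sigma>\Delta$, so that $\binom\sigma k>\Delta$. Let $Y$
count the $(k+1)$-cliques with identical lists. Conditioned on a given clique
being counted, the expectation of $Y$ is at most
$$\EE[Y]+\sum_{i=0}^k\binom{k+1}i\Delta^i\binom\sigma k^{-i}\le\EE[Y]+2^{k+1}.$$
By Chebyshev's inequality, $\PP[Y=0]\le2^{k+1}/\EE[Y]$. Moreover
$$\EE[Y]=\Big\lfloor\frac n{\Delta+1}\Big\rfloor\binom{\Delta+1}{k+1}
\binom\sigma k^{-k}\ge\frac{n\Delta^k}{2(k+1)k^k}\Big(\frac k{e\sigma}\Big)^{k^2}.$$
This proves (ii) and the first case of (i). In the second case of (i) we may
assume, by passing to a subsequence, that $\sigma$ is bounded or tends to
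infinity. If it is bounded, then the first case applies. Otherwise we apply
Theorem \ref{th:cuckoo} to a clique on
$\lfloor c_k^*\sigma/(1-\epsilon)\rfloor\le\Delta$ vertices.
\end{proof}

\section{Lists of size $2$}

For $k=2$ the squaring in \eqref{eq:square} is not available, but the problem is
an instance of $2$-satisfiability and can be handled directly. The count below
is in the spirit of Chv\'atal and Reed \cite{CR} and of \cite{C1,C3}.

\begin{proof}[Proof of Theorem \ref{th:main} for $k=2$]
Form a digraph on the pairs $(v,a)$ with $a\in L(v)$, with an arc from $(v,a)$ to
$(u,d)$ whenever $uv\in E(G)$ and $L(u)=\{a,d\}$. By the criterion of Aspvall,
Plass and Tarjan \cite{APT}, $G$ is not $L$-colorable if and only if some closed
directed walk passes through both pairs of one vertex.

Take such a walk, and let $S=\{v_1,v_2,\dots\}$ be its vertices in order of first
appearance. Then $G[S]$ is not $L$-colorable, so the lists of $S$ have no SDR.
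These lists are the edges of a connected multigraph on $L(S)$. By Hall's theorem
some subgraph of it has more edges than nodes, and connectivity gives
$|L(S)|<|S|$. Each $v_i$ with $i\ge2$ brings at most one new color; call it
\emph{closing} if it brings none. Since $|L(S)|<|S|$, there are at least two
closing vertices. Let $v_j$ and $v_s$ be the first two, where $2\le j<s$.

If $i\ge2$ and $v_i$ is not closing, then the walk first visits $v_i$ in the pair
formed with its new color. The next vertex of the walk has this color in its
list, so it has not appeared before. Thus $v_{i+1}$ is a neighbor of $v_i$ whose
list contains the new color of $v_i$. Furthermore, $v_2$ is adjacent to $v_1$ and
shares a color with it, and $v_{j+1}$ is adjacent to some earlier vertex and
shares a color with it.

Given $s$, there are at most $4s^2n\Delta^{s-1}$ ways to choose $j$, the vertices
$v_1,\dots,v_s$, and which colors are to be shared by $v_2$ and $v_{j+1}$.
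Reveal the lists in order. Each list after the first contains its prescribed
color with probability $2/\sigma$. Given this, the vertex is closing with
probability at most $s/(\sigma-1)$. Since $2\Delta/\sigma\le1/(1+\epsilon)$,
$$\PP[G\text{ is not $L$-colorable}]\le
\sum_{s\ge3}\frac{4s^4n}{(\sigma-1)^2}\Big(\frac{2\Delta}\sigma\Big)^{s-1}
=O\Big(\frac{n\Delta^2}{\sigma^4}\Big)=o(1).\qedhere$$
\end{proof}

\section{Random lists of non-constant size}

In this section we prove Theorem \ref{th:growing}. We may assume that
$\epsilon\le1$. Put $\rho=\sigma/k$. The hypotheses imply that $\rho\to\infty$,
and that
\begin{equation}\label{eq:rho}
n\Delta^k\le\Big(\frac{e\rho}{1+\epsilon}\Big)^{k^2},\qquad
\binom\sigma k=(e\rho)^ke^{-o(k)}.
\end{equation}
When $\sigma$ is not too small, the theorem will follow from \eqref{eq:fail}.
The two lemmas below handle the remaining case
\begin{equation}\label{eq:smallsigma}
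\sigma<\exp\big((\log\log n)^3\big).
\end{equation}
In this case $n^{1/k^2}\le\sigma$ gives $k\ge(\log n)^{1/3}$, and so
$\log^2\sigma=o(k)$. Let $m=\lceil9\epsilon^{-1}k\log\rho\rceil$. Then
\begin{equation}\label{eq:m}
m=o(\sigma),\qquad m\log\sigma=o(k^2),\qquad\epsilon km/3\ge2\log n.
\end{equation}
The square $G^2$, in which vertices at distance at most $2$ in $G$ are joined,
has maximum degree at most $\Delta^2\le\sigma^2$.

\begin{lemma}\label{lem:sdr}
Under the hypotheses of Theorem \ref{th:growing} and \eqref{eq:smallsigma},
\whp\ the lists of every set of at most $m$ vertices that is connected in $G^2$
have an SDR.
\end{lemma}

\begin{proof}
Otherwise such a set contains $j+1$ vertices whose lists lie in a set of $j$
colors, where $k\le j<m$. By \eqref{eq:m}, the number of choices for the
connected set, the $j+1$ vertices and the $j$ colors is
$n\sigma^{O(m)}=ne^{o(k^2)}$. For each choice the probability is
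$\big(\binom jk/\binom\sigma k\big)^{j+1}$. We claim that this is at most
$(e\rho)^{-k^2}e^{o(k^2)}$, which by \eqref{eq:rho} proves the lemma.

Write $j=xk$ and $\eta=2/\log\rho$. If $x\le1+\eta$, then $\binom jk=e^{o(k)}$
and the claim follows from \eqref{eq:rho}. If $x>1+\eta$, then the probability
is at most $(x/\rho)^{xk^2}$. Here $x\le m/k\le\rho/e$, and $x\log(\rho/x)$ is
increasing in this range. Hence
$x\log(\rho/x)\ge\log\rho+2-o(1)\ge\log(e\rho)$, as required.
\end{proof}

We now describe a coloring procedure that reveals the colors of each list one at
a time, in random order. It maintains a set $U$ of vertices, initially empty.
The vertex sets of the components of $G^2[U]$ are called \emph{clusters}. Note
that a vertex outside $U$ has $G$-neighbors in at most one cluster. Each cluster
$Z$ has a set $C(Z)$ of $|Z|$ colors that form an SDR of its lists. The procedure
also maintains a partial $L$-coloring of $G-U$, initially empty, in which no
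vertex with a neighbor in a cluster $Z$ has a color from $C(Z)$.

As long as some vertex outside $U$ is uncolored, take the first such vertex $v$
and do the following.
\begin{itemize}
\item If $L(v)$ has an unrevealed color, reveal one. Give it to $v$, unless it is
the current color of a neighbor of $v$ outside $U$, or lies in $C(Z)$ for the
cluster $Z$ containing a neighbor of $v$.
\item Otherwise add $v$ to $U$. This merges $v$ and some clusters
$Z_1,\dots,Z_h$ into a new cluster $Z$. Stop if $|Z|>m$, in which case the
procedure \emph{overflows}. Stop also if the lists of $Z$ have no SDR. If they
have one, choose it so that its color set $C(Z)$ contains $\bigcup_iC(Z_i)$.
Then uncolor every vertex outside $U$ that has a neighbor in $Z$ and a color in
$C(Z)$.
\end{itemize}
The choice in the second step is possible because the colors of
$\bigcup_iC(Z_i)$ can be matched to distinct vertices of $Z$, and augmenting this
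matching leaves all of them matched. We make it by a fixed rule, using only the
revealed lists of $Z$. Every step reveals a color or enlarges $U$, so the
procedure terminates. Unless it is stopped, coloring each cluster by its SDR
completes an $L$-coloring of $G$.

\begin{lemma}\label{lem:overflow}
Under the hypotheses of Theorem \ref{th:growing} and \eqref{eq:smallsigma},
\whp\ the procedure does not overflow.
\end{lemma}

\begin{proof}
Suppose that it overflows when $v$ is merged with $Z_1,\dots,Z_h$. If $v$ has a
$G$-neighbor in one of these clusters, let that one be $Z_1$. Let $i$ be the
least index for which $S=\{v\}\cup Z_1\cup\dots\cup Z_i$ has more than $m$
vertices. Then $|S|\le2m$, and $S$ is connected in $G^2$. Let $C$ be a set of
$|S|$ colors containing $C(Z_1),\dots,C(Z_i)$.

Every color of a vertex $u\in S$ has been revealed, and has been either refused
or later taken away. So either it was the color of a neighbor of $u$ at the
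moment it was revealed, or at some time it belonged to $C(Z')$ for a cluster $Z'$
containing a neighbor of $u$. In the latter case $Z'$ is contained in one of
$Z_1,\dots,Z_i$. Since the color sets only grow when clusters merge, the color
lies in $C$.

Now fix $S$ and $C$ in advance, with $|S|=|C|=s\le2m$. Whenever a color is
revealed at a vertex of $S$, the conditional probability that it lies in $C$ or
is currently the color of a neighbor is at most
$$\frac{\Delta+2m}{\sigma-k}\le\frac1{1+\epsilon}+o(1)\le e^{-\epsilon/2}.$$
The probability that this happens for all $ks$ colors at $S$ is thus at most
$e^{-\epsilon ks/2}$. There are at most $n(e\Delta^2)^s\sigma^s=ne^{o(k)s}$
choices for $S$ and $C$. By \eqref{eq:m}, the probability of an overflow is at
most $n\sum_{s>m}e^{-\epsilon ks/3}=o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:growing}]
By passing to subsequences, we may assume that \eqref{eq:smallsigma} holds for
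all $n$ or for none. In the first case Lemmas \ref{lem:sdr} and
\ref{lem:overflow} show that \whp\ the procedure is not stopped, and so it finds
an $L$-coloring. In the second case put $\alpha=1/(1+\epsilon)$ and fix
$\ell\ge3$ with $c_\ell^*>\alpha$. Then \eqref{eq:range} holds. By
\eqref{eq:fail} and \eqref{eq:rho}, the probability that $G$ is not
$L$-colorable is at most $(1+\epsilon)^{-k^2}e^{o(k^2)}+o(1)=o(1)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:palette}]
In part (i) we have $n^{1/k^2}\Delta^{1/k}=o(\Delta)$, so Theorem \ref{th:main}
applies. For part (ii), put $y=\Delta/\sqrt{\log n}$. Then $y\to\infty$,
$k_0\to\infty$ and $k_0=o(\sqrt{\log n})$. The probability of colorability is
nondecreasing in $k$, so it suffices to consider $k=(\kappa+o(1))k_0$ with
$\kappa=1\pm\gamma$. For such $k$,
$$\frac ke\,n^{1/k^2}\Delta^{1/k}=y^{1/\kappa^2+o(1)}\sqrt{\log n},
\qquad\text{while}\qquad\sigma=y^{1+o(1)}\sqrt{\log n}.$$
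Now apply Theorem \ref{th:growing} if $\kappa>1$, and
Proposition \ref{prop:sharp} if $\kappa<1$.
\end{proof}

Finally, by Corollary \ref{cor:palette} and monotonicity in $k$,
$(1+\epsilon)\Delta$ colors also suffice whenever $k=\Omega(\sqrt{\log n})$ and
$\Delta=\omega(\sqrt{\log n})$. Since lists of size $k>\Delta$ always admit a
coloring, the only range with $k\ge2$ that our results do not cover is the one
in which $k$ and $\Delta$ are both of order $\sqrt{\log n}$. We do not know
whether disjoint cliques are the worst case there.

\end{document}
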